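\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ord}{\mathrm{Ord}}

\title{Short proofs on the order of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie, Kim, Lee, Liu and Tran proved asymptotically tight bounds on the number of non-isolated vertices of an intersecting uniform hypergraph, when its degrees are bounded and when all its intersections have the same size. We obtain each bound from a short double count, with a smaller error term.
\end{abstract}

\section{Introduction}

Much of extremal set theory, starting with the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, concerns \emph{intersecting} hypergraphs, in which no two edges are disjoint. A $k$-uniform hypergraph (\emph{$k$-graph}) is \emph{$\lambda$-intersecting} if any two distinct edges have exactly $\lambda$ common vertices. It is a \emph{sunflower} if all pairwise intersections are the same set.

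Two classical results bound the number of edges independently of the ground set. F\"uredi~\cite{Furedi} showed that an intersecting $k$-graph of maximum degree $\Delta$ has at most $(k-1+1/k)\Delta$ edges. Deza~\cite{Deza} showed that a $\lambda$-intersecting $k$-graph with more than $k^2-k+1$ edges is a sunflower.

Cambie, Kim, Lee, Liu and Tran~\cite{CKLLT} posed the corresponding problems for the \emph{order} $\ord(\calH)$, the number of vertices that lie in some edge of $\calH$. Their two main results are the following asymptotically tight bounds. If $\calH$ is an intersecting $k$-graph of maximum degree at most $\Delta$, then~\cite[Theorem~1.3]{CKLLT}
\begin{equation}\label{eq:old1}
\ord(\calH)\le \frac14k^2\Delta+\frac32\binom{2k-2}{k-1}.
\end{equation}
If $\calH$ is a $\lambda$-intersecting $k$-graph other than a sunflower and $\mu:=k-\lambda$, then~\cite[Theorem~1.4]{CKLLT}
\begin{equation}\label{eq:old2}
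\ord(\calH)\le \frac4{27}\mu^3+O\big(\lambda\mu^2+\mu^{5/2}\big).
\end{equation}
We give simpler proofs of both, in the following sharper forms.

\begin{theorem}\label{thm:degree}
Every intersecting $k$-graph $\calH$ of maximum degree at most $\Delta$ satisfies
\[
\ord(\calH)\le \frac14k^2\Delta+k.
\]
The bound is asymptotically tight as $k\to\infty$ and $\Delta/k\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $1\le\lambda<k$ and $\mu=k-\lambda$. Every $\lambda$-intersecting $k$-graph $\calH$ other than a sunflower satisfies
\[
\ord(\calH)\le \lambda+\max\Big\{4\lambda\mu^2,\ \frac4{27}(\mu+1)^3+2(\mu+1)^2\Big\}.
\]
In particular, $\ord(\calH)\le\frac4{27}\mu^3+O(\lambda\mu^2)$. The bound is asymptotically tight as $k\to\infty$ whenever $\lambda\le k/28$, and so whenever $\lambda=o(k)$.
\end{theorem}

The proof of \eqref{eq:old1} in~\cite{CKLLT} relies on Majumder's bound on kernels~\cite{Majumder}. Our proof of Theorem~\ref{thm:degree} needs no such input, and it confirms the belief expressed in~\cite[Section~6]{CKLLT} that the additive term can be made polynomial.

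The proof of \eqref{eq:old2} in~\cite{CKLLT} first settles $\lambda=1$ by a separate argument. For larger $\lambda$, it uses an inequality of McCarthy and Vanstone~\cite{MV} to single out the \emph{heavy} vertices, which lie in almost all edges. It then argues differently according to whether there are at least $\lambda$, exactly $\lambda-1$, or fewer of them. Both stages also split the vertices at degree about $\sqrt\mu$, which causes the term $\mu^{5/2}$. Our proof treats all $\lambda$ together and has no such split. Apart from the trivial case of few edges, it consists of one sum of squares, a bound on the number of heavy vertices, and one double count.

Several ingredients come from earlier work. The sum of squares is the one in the usual proof of the non-uniform Fisher inequality; see Stinson~\cite{Stinson} for related variance arguments. It gives a weighted form of the degree inequalities of Deza~\cite{Deza} and of McCarthy and Vanstone~\cite{MV}, with weights that go back to Ryser~\cite{Ryser} and Woodall~\cite{Woodall}. The trivial case, the bound on the number of heavy vertices (Lemma~\ref{lem:heavy}) and both constructions follow~\cite{CKLLT}; we include their proofs. The new step is to compute the weights \emph{after discarding the vertices of degree one}, and to use them to count the remaining vertices.

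Throughout, $m$ is the number of edges, $d(v)$ is the degree of $v$, and sums over $e$ or $f$ range over edges.

\section{Intersecting hypergraphs with bounded maximum degree}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:degree}]
A non-isolated vertex $v$ satisfies $(d(v)-1)(\Delta-d(v))\ge0$, that is,
\[
1\le d(v)-\frac{d(v)(d(v)-1)}{\Delta}.
\]
We have $\sum_v d(v)=km$ and $\sum_v d(v)(d(v)-1)=\sum_{e\ne f}|e\cap f|\ge m(m-1)$. Summing over the non-isolated vertices therefore gives
\[
\ord(\calH)\le \frac{m(k\Delta+1-m)}{\Delta}\le\frac{(k\Delta+1)^2}{4\Delta}\le\frac14k^2\Delta+k.\qedhere
\]
\end{proof}

Tightness follows from the construction in~\cite[Proposition~2.3]{CKLLT}.

\begin{proposition}
As $k\to\infty$, there are intersecting $k$-graphs of maximum degree at most $\Delta$ and order at least $(\frac14-o(1))k^2\Delta-\frac14k^3$.
\end{proposition}

\begin{proof}
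The Prime Number Theorem provides a prime $q\le k/2$ with $q=(\frac12-o(1))k$. Take $\lfloor\Delta/(q+1)\rfloor\ge(\Delta-q)/(q+1)$ copies of each line of a projective plane of order $q$, and give each copy $k-q-1$ new vertices of its own. The result is intersecting and has maximum degree at most $\Delta$. The new vertices alone number at least $q(\Delta-q)(k-q-1)\ge(\frac14-o(1))k^2\Delta-\frac14k^3$.
\end{proof}

\section{\texorpdfstring{$\lambda$}{Lambda}-intersecting hypergraphs}

We start with the lower bound, which is the simplest of the constructions in~\cite{CKLLT}.

\begin{proposition}\label{prop:construction}
For every prime power $q\le\mu$, some $\lambda$-intersecting $k$-graph other than a sunflower has order $(q^2+q+1)(\mu-q+1)+\lambda-1$.
\end{proposition}

\begin{proof}
Extend each line of a projective plane of order $q$ by one common set of $\lambda-1$ new vertices and by $\mu-q$ new vertices of its own. The resulting edges have size $k$ and meet pairwise in $\lambda$ vertices. They do not form a sunflower, as the plane has three non-concurrent lines.
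\end{proof}

A prime $q=(\frac23-o(1))\mu$ gives order at least $(\frac4{27}-o(1))\mu^3$. Since $4\lambda\mu^2\le\frac4{27}\mu^3$ for $\lambda\le k/28$, this proves the tightness statement in Theorem~\ref{thm:main}.

For the upper bound, fix a $\lambda$-intersecting $k$-graph $\calH$ other than a sunflower. Let $U$ be the set of vertices of degree at least $2$. For each edge $e$, put
\[
r_e:=|e\cap U|-\lambda,
\]
so that $e$ has exactly $\mu-r_e$ vertices of degree one. Every other edge contains $\lambda$ vertices of $e\cap U$. If $r_e$ were $0$, all edges would contain the $\lambda$-set $e\cap U$ and would form a sunflower. Hence $1\le r_e\le\mu$. Define the \emph{weight} of $v\in U$ by
\[
w(v):=\sum_{e\ni v}\frac1{r_e}.
\]
Call $v\in U$ \emph{heavy} if $w(v)>2$, and \emph{light} otherwise.

\begin{lemma}\label{lem:weights}
A heavy vertex is missed by fewer than $2\mu$ edges. A light vertex $v$ satisfies $(1-2\mu/m)\,w(v)\le1$.
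\end{lemma}

\begin{proof}
Fix $v\in U$, and let $a=w(v)$ and $b=\sum_{e\not\ni v}1/r_e$. Put $x_e=b/r_e$ if $v\in e$, and $x_e=-a/r_e$ otherwise. Then $\sum_e x_e=0$, and so
\[
\sum_{u\in U}\Big(\sum_{e\ni u}x_e\Big)^2=\sum_{e,f}|e\cap f\cap U|\,x_ex_f
=\lambda\Big(\sum_e x_e\Big)^2+\sum_e r_ex_e^2=ab(a+b).
\]
The term $u=v$ on the left equals $(ab)^2$. Thus $ab\le a+b$, or equivalently $(a-1)(b-1)\le1$.

If $a>2$, then $b<2$, and each edge missing $v$ contributes at least $1/\mu$ to $b$. If $a\le2$, then $a+b\ge m/\mu$ gives
\[
a\Big(1-\frac{2\mu}{m}\Big)\le a\Big(1-\frac{a}{a+b}\Big)=\frac{ab}{a+b}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:heavy}
If $m>4\lambda\mu$, then there are fewer than $\lambda$ heavy vertices.
\end{lemma}

\begin{proof}
Suppose that $S$ is a set of $\lambda$ heavy vertices. By Lemma~\ref{lem:weights}, fewer than $2\lambda\mu$ edges fail to contain $S$. At least one edge $f$ does fail, since $\calH$ is not a sunflower. The edges containing $S$ are pairwise disjoint outside $S$, and each of them meets $f\setminus S$ because $|f\cap S|<\lambda$. So there are at most $k\le2\lambda\mu$ of them. Hence $m<4\lambda\mu$, a contradiction.
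\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Every edge has at most $\mu$ vertices outside any fixed edge, so $\ord(\calH)\le k+(m-1)\mu=\lambda+\mu m$. We may therefore assume that $m>4\lambda\mu$. Set
\[
\theta:=1-\frac{2\mu}{m},\qquad z:=\sqrt{m-2\mu-2},
\]
and note that $0<\theta<1$ and $\theta(m-2)\ge z^2\ge\mu$.

Let $L$ be the set of light vertices. For an edge $e$, let $\lambda_e$ be $\lambda$ minus the number of heavy vertices in $e$. By Lemma~\ref{lem:heavy}, $\lambda_e\ge1$. The set $e\cap L$ has $r_e+\lambda_e$ vertices, and each of the other $m-1$ edges contains at least $\lambda_e$ of them. Hence
\[
\sum_{v\in e\cap L}(d(v)-2)\ge(m-1)\lambda_e-(r_e+\lambda_e)=(m-2)\lambda_e-r_e .
\]
Multiply this by $\theta/r_e$ and sum over $e$. Each $v\in L$ has $d(v)\ge2$, and $\theta w(v)\le1$ by Lemma~\ref{lem:weights}. So
\[
\sum_{v\in L}(d(v)-2)\ \ge\ \sum_{v\in L}\theta w(v)(d(v)-2)\ \ge\ \sum_e\Big(\frac{\lambda_ez^2}{r_e}-1\Big).
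\]
Subtracting this from $\sum_{v\in L}d(v)=\sum_e(r_e+\lambda_e)$, we get
\begin{equation}\label{eq:light}
2|L|\le\sum_e\Big(r_e+1-\lambda_e\Big(\frac{z^2}{r_e}-1\Big)\Big)\le\sum_e\Big(r_e+2-\frac{z^2}{r_e}\Big),
\end{equation}
where the last step uses $\lambda_e\ge1$ and $z^2\ge\mu\ge r_e$.

Now add up the heavy vertices, the light vertices and the vertices of degree one. By \eqref{eq:light} and the AM--GM inequality,
\[
\ord(\calH)\le\lambda+|L|+\sum_e(\mu-r_e)\le\lambda+\sum_e\Big(\mu+1-\frac12\Big(r_e+\frac{z^2}{r_e}\Big)\Big)\le\lambda+m(\mu+1-z).
\]
Finally, $m=z^2+2(\mu+1)$, and the maximum of $z^2(\mu+1-z)$ over $z\ge0$ is $\frac4{27}(\mu+1)^3$. Therefore
\[
\ord(\calH)\le\lambda+\frac4{27}(\mu+1)^3+2(\mu+1)^2,
\]
as required.\qed

\section{Concluding remarks}

For $\lambda\le k/28$, Theorem~\ref{thm:main} gives $\ord(\calH)\le\frac4{27}\mu^3+O(\mu^2)$. This error term has the right order of magnitude: when $q$ is a power of $2$ and $\mu=3q/2$, Proposition~\ref{prop:construction} gives order at least $\frac4{27}\mu^3+\frac23\mu^2$. We have not considered the further results of~\cite{CKLLT} on kernels of $1$-intersecting hypergraphs and on set pair systems.

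Question~6.2 of~\cite{CKLLT} asks whether, for fixed $\lambda$, a $\lambda$-intersecting $k$-graph with no vertex common to all edges has order at most $(1+o(1))\frac{4k^3}{27\lambda}$. This is true if no vertex is heavy. Indeed, we may again assume $m>4\lambda\mu$, and now $\lambda_e=\lambda$ for all $e$. The first inequality in \eqref{eq:light} and the same final steps give
\[
\ord(\calH)\le m\big(k-z\sqrt\lambda\big)\le\frac{4k^3}{27\lambda}+2k^2.
\]

In general the answer is negative, already for $\lambda=2$. In a projective plane of order $q$, take two lines meeting at a point $p$, and let $f$ be the set of their $2q$ points other than $p$. Extend each of the $q^2$ lines avoiding $p$ by one common new vertex and by $q-2$ new vertices of its own. Together with $f$, these sets form a $2$-intersecting $k$-graph with $k=2q$ and no vertex common to all edges. Its order is at least $q^2(q-2)=(\frac18-o(1))k^3$, and $\frac18>\frac2{27}$.

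\begin{thebibliography}{9}

\bibitem{CKLLT}
S.~Cambie, J.~Kim, H.~Lee, H.~Liu and T.~Tran, On the order of intersecting hypergraphs, arXiv:2504.05162 (2025).

\bibitem{Deza}
M.~Deza, Solution d'un probl\`eme de Erd\H{o}s--Lov\'asz, \emph{J. Combin. Theory Ser. B} 16 (1974), 166--167.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{Furedi}
Z.~F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{Majumder}
K.~Majumder, On the maximum number of points in a maximal intersecting family of finite sets, \emph{Combinatorica} 37 (2017), 87--97.

\bibitem{MV}
D.~McCarthy and S.~A.~Vanstone, On the structure of regular pairwise balanced designs, \emph{Discrete Math.} 25 (1979), 237--244.

\bibitem{Ryser}
H.~J.~Ryser, An extension of a theorem of de Bruijn and Erd\H{o}s on combinatorial designs, \emph{J. Algebra} 10 (1968), 246--261.

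\bibitem{Stinson}
D.~R.~Stinson, A unified treatment of some classic combinatorial inequalities using the variance method, arXiv:2505.22838 (2025).

\bibitem{Woodall}
D.~R.~Woodall, Square $\lambda$-linked designs, \emph{Proc. London Math. Soc. (3)} 20 (1970), 669--687.

\end{thebibliography}

\end{document}
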